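# Finite and infinite case splits in conditional bisimilarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conditional bisimilarity for reactive systems lets one step be answered by infinitely many steps, each responsible for some of the environments. Hülsbusch, König, Küpper and Stoltenow asked whether finitely many answers suffice. We show that they do not. For graph rewriting, conditional bisimilarity is Π⁰₁-complete and equals stage ω of the iteration that defines the finite variant. The finite variant is Σ¹₁-complete, and its iteration can need ω₁^CK stages. No logic of recursively enumerable conditions closes the gap, but co-recursively enumerable conditions do. We also determine which classes of graphs occur as the environments in which two states are bisimilar, and we characterize id-congruence by a bisimulation on representative steps.

## 1. Previous work and new results

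Hülsbusch, König, Küpper and Stoltenow [1] introduced *conditional bisimilarity*, written CB here, for the reactive systems of Leifer and Milner [2] with application conditions [3, 4]. A triple $(a,b,\mathcal C)\in\mathrm{CB}$ says that $a$ and $b$ behave alike in the environments that satisfy the nested condition $\mathcal C$.

Their main result is that CB coincides with its representative-step variant and with conditional environment congruence [1, Theorems 4.17 and 6.4]. The second coincidence is proved using infinite families of answering steps. For saturated bisimilarity, where the relation carries no conditions, finite families suffice [4].

Let $\sim$ be bisimilarity of the reduction relation, and put

$$W(a,b)=\{d: d\models\mathcal C\text{ for some }(a,b,\mathcal C)\in \mathrm{CB}\},\qquad V(a,b)=\{d: a;d\sim b;d\}.$$

Then $W(a,b)\subseteq V(a,b)$ [1, Theorem 4.9]. The states $a,b$ are *id-congruent* if $V(a,b)$ contains every context. This does not imply $(a,b,\mathrm{true})\in\mathrm{CB}$ [1, Theorem 6.6].

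Three questions are left open in [1, Sections 6.1 and 7].

1. Does Theorem 6.4 hold with finitely many answering steps?
2. Can nested conditions describe all the contexts in which two states are bisimilar?
3. Does id-congruence have a characterization amenable to mechanization? In [1] this phrase refers to using finitely branching representative steps.

Later work on nested conditions treats satisfiability [5], abstraction refinement [6] and morphisms of conditions [7]. To my knowledge, the three questions have remained open. We answer all three.

Let $F_{\rm fin}$ be the bisimulation operator with finitely many answers, and let $\mathrm{CB}_{\rm fin}$ be its greatest fixed point. Let $\mathrm{CB}_{\mathcal L}$ be the finite-answer bisimilarity whose conditions range over a class $\mathcal L$ of sets of contexts. Section 2 gives the definitions. All rule sets and label alphabets are finite.

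Theorems A and B hold in every category satisfying the three hypotheses of Section 2. These include the category of graph cospans used in [1], where the conditions $\mathcal W_n$ and $\mathcal V_n$ below are computable.

**Theorem A.** There are explicit nested conditions $\mathcal W_n(a,b)$ whose common models form $W(a,b)$. The following are equivalent:

1. $(a,b,\mathcal C)\in\mathrm{CB}$.
2. $\mathcal C\models\mathcal W_n(a,b)$ for all $n$.
3. $(a,b,\mathcal C)\in F_{\rm fin}^n(\top)$ for all $n$, where $\top$ is the set of all triples.
4. $(a,b,\mathcal C)\in\mathrm{CB}_{\mathcal L}$, where $\mathcal L$ consists of the countable conjunctions of nested conditions.

For graphs, one may instead take $\mathcal L$ in (4) to be the co-r.e. sets.

**Theorem B.** There are explicit nested conditions $\mathcal V_n(a,b)$ whose common models form $V(a,b)$. All models of $\mathcal C$ lie in $V(a,b)$ if and only if $(a,b,\mathcal C)$ lies in a *borrowing bisimulation* (Section 5), in which both sides use only representative steps. Taking $\mathcal C=\mathrm{true}$ characterizes id-congruence.

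The remaining results concern graph rewriting.

**Theorem C.** There is a terminating system of twelve rules for which $\mathrm{CB}_{\rm fin}\ne\mathrm{CB}$. In this system some sets $W(a,b)$ and $V(a,b)$ are not definable by nested conditions.

**Theorem D.** There are a fixed system, a computable sequence of pairs $(a_e,b_e)$, and a Σ¹₁-complete set $E$ such that:

1. $(a_e,b_e,\mathrm{true})\in\mathrm{CB}$ for every $e$.
2. For every class $\mathcal L$ of r.e. sets that contains the nested conditions, $(a_e,b_e,\mathrm{true})\in\mathrm{CB}_{\mathcal L}$ if and only if $e\in E$.

For this system, CB and id-congruence are Π⁰₁-complete, $\mathrm{CB}_{\rm fin}$ is Σ¹₁-complete, and the iteration of $F_{\rm fin}$ closes exactly at $\omega_1^{CK}$. The corresponding upper bounds hold for every system.

**Theorem E.** Let $\mathcal K$ be an isomorphism-closed class of finite graphs over an alphabet $\Lambda$. Then $\mathcal K$ is co-r.e. if and only if there are a system over an extension of $\Lambda$ and states $a,b$ such that $\mathcal K$ is the class of $\Lambda$-graphs lying, as closed contexts, in $W(a,b)$. The same holds with $V$ in place of $W$.

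Several ingredients are classical. The conditions $\mathcal W_n,\mathcal V_n$ adapt the Hennessy–Milner approximants [8] and the most general Booleans of symbolic bisimulation [9]. The choice gadgets use Defender's forcing, due to Jančar and Srba [10]. Encoding a graph by a graph program follows an idea of Habel and Plump [11].

## 2. Definitions

Fix a category with a distinguished object $0$. We write $f;g$ for "first $f$, then $g$". *States* are arrows out of $0$.

*Conditions* over an object $J$ are built from true, Boolean connectives and $\exists h.\mathcal A$, where $h:J\to J'$ and $\mathcal A$ is a condition over $J'$. An arrow $d$ out of $J$ satisfies $\exists h.\mathcal A$ if $d=h;g$ for some $g\models\mathcal A$. We write $\forall h.\mathcal A$ for $\neg\exists h.\neg\mathcal A$, and $\exists h$ for $\exists h.\mathrm{true}$.

Except in questions of computability, we identify a condition with its set of models. For a set $X$ of arrows, put $f^{-1}X=\{d:f;d\in X\}$.

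We assume three hypotheses. The first is the finiteness assumption of [1].

- **(Fin)** For arrows $a,\ell$ with a common domain, there is a finite set $\kappa(a,\ell)$ of pairs $(\hat f,\hat c)$ with $a;\hat f=\ell;\hat c$. Every pair $(f,c)$ with $a;f=\ell;c$ equals $(\hat f;k,\ \hat c;k)$ for some $(\hat f,\hat c)\in\kappa(a,\ell)$ and some $k$.
- **(Quot)** For all $h,d$, only finitely many $g$ satisfy $h;g=d$.
- **(Iso)** For each object $K$ there is a condition $\mathcal I_K$ that is satisfied by $\mathrm{id}_K$ and only by isomorphisms.

From $\kappa$ one constructs the *shift* $\mathcal A_{\downarrow f}$, a condition that defines $f^{-1}\mathcal A$ [3].

### Steps

A *rule* is a triple $(\ell,r,\mathcal R)$ with $\ell,r:0\to I$ and $\mathcal R$ a condition over $I$. A *system* is a finite set of rules. The set of *matches* of a state $a$ is

$$\mathrm{Mt}(a)=\{(r;c,\ \mathcal R_{\downarrow c}) : (\ell,r,\mathcal R)\text{ is a rule and }a=\ell;c\}.$$

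It is finite by (Quot). The steps of [1] are as follows.

- An *environment step* $a\leadsto_d a'$ holds if $(a',\mathcal A)\in\mathrm{Mt}(a)$ for some $\mathcal A$ with $d\models\mathcal A$. *Reduction* $a\leadsto a'$ is the case $d=\mathrm{id}$.
- A *context step* $a\xrightarrow{f,\mathcal A}a'$ holds if $(a',\mathcal A')\in\mathrm{Mt}(a;f)$ for some $\mathcal A'$ with $\mathcal A\models\mathcal A'$.
- The *representative steps* of $a$ are $a\xrightarrow{f,\mathcal R_{\downarrow c}}_R r;c$, for rules $(\ell,r,\mathcal R)$ and $(f,c)\in\kappa(a,\ell)$. Each state has finitely many.

### Bisimilarities

Let $R$ be a set of triples $(a,b,X)$, where $a,b:0\to J$ and $X$ is a set of arrows out of $J$. A triple $(a,b,X)$ *transfers to* $R$ if, for each context step $a\xrightarrow{f,\mathcal A}a'$, there is a family of context steps $b\xrightarrow{f,\mathcal B_i}b_i$ and triples $(a',b_i,X_i)\in R$ with

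$$\mathcal A\cap f^{-1}X\ \subseteq\ \bigcup_i(\mathcal B_i\cap X_i),$$

and symmetrically for the steps of $b$. It *transfers finitely* if all these families can be chosen finite.

CB is the largest set of triples with nested conditions all of whose members transfer to it. Likewise, $\mathrm{CB}_{\mathcal L}$ is the largest set of triples with $X\in\mathcal L$ all of whose members transfer finitely to it.

Finally, $F_{\rm fin}(R)$ is the set of triples with nested conditions that transfer finitely to $R$. Thus $\mathrm{CB}_{\rm fin}$ is $\mathrm{CB}_{\mathcal L}$ for the class of nested conditions, and $\mathrm{CB}_{\rm fin}\subseteq\mathrm{CB}$. Since conditional environment congruence equals CB, Question 1 asks whether $\mathrm{CB}_{\rm fin}=\mathrm{CB}$.

**Lemma 1.**

(a) If $a\leadsto_{k;d}a'$, then $a;k\leadsto_d a';k$.

(b) We have $a;f\leadsto_d a'$ if and only if there are a step $a\xrightarrow{\hat f,\mathcal A}_R\hat a$ and an arrow $k$ with $f=\hat f;k$, $a'=\hat a;k$ and $k;d\models\mathcal A$.

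(c) For $d:J\to K$, put $\chi_d=\exists d.\mathcal I_K$. Then $d\models\chi_d$, and $\chi_d$ implies every condition that $d$ satisfies.

*Proof.* For (a), replace $a=\ell;c$ by $a;k=\ell;(c;k)$. The "if" part of (b) follows from (a). For "only if", apply (Fin) to $a;f=\ell;c$.

For (c), every model of $\chi_d$ is $d;\iota$ for an isomorphism $\iota$. Now $d;\iota=h;g$ is equivalent to $d=h;(g;\iota^{-1})$. Induction on conditions therefore shows that $d$ and $d;\iota$ satisfy the same conditions. ∎

## 3. Graphs satisfy the hypotheses

As in [1], objects are finite directed multigraphs with node and edge labels, and $0$ is the empty graph. An arrow $A\to B$ is a cospan $A\rightarrowtail G\leftarrow B$ with injective left leg, taken up to isomorphism of its *centre* $G$. Composition is by pushout. Nodes and edges are called *items*, and $|G|$ is their number.

Borrowed context diagrams provide (Fin); see [3] and [1, Section 2.3]. Their graphs have size computably bounded in terms of $a$ and $\ell$, so $\kappa$ and shift are computable.

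If $h:A\to B$ has centre $H$ and $g$ has centre $G$, then the centre of $h;g$ has $|H|+|G|-|B|$ items. Hence (Quot) holds, and the solutions of $h;g=d$ can be listed. In particular, satisfaction is decidable and $\mathrm{Mt}$ is computable.

**Lemma 2.** (Iso) holds.

*Proof.* For a graph morphism $q:K'\to K$, let $q^\circ$ be the arrow $K\xrightarrow{\rm id}K\xleftarrow{q}K'$. Then $p^\circ;s^\circ=(p\circ s)^\circ$, and $q^\circ$ determines $q$.

Let $\mathcal E_K$ be the conjunction of the following conditions, of which there are finitely many up to isomorphism:

- $\neg\exists(K\hookrightarrow H\xleftarrow{\rm id}H)$, for each extension $H$ of $K$ by one item;
- $\neg\exists i^\circ$, for each inclusion $i$ of a proper subgraph into $K$.

The first group says that the left leg is surjective, so that the arrow has the form $q^\circ$. Such an arrow factors through $i^\circ$ exactly when the image of $q$ lies in the image of $i$. So the models of $\mathcal E_K$ are the arrows $q^\circ$ with $q$ surjective.

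Put

$$\mathcal I_K=\mathcal E_K\wedge\bigwedge_p\neg\exists p^\circ.\mathcal E_{K''},$$

where $p:K''\to K$ ranges, up to isomorphism, over the non-injective surjections with $|K''|\le4|K|$. If $s$ is surjective, then $p\circ s$ is non-injective. Hence $\mathrm{id}_K\models\mathcal I_K$.

Now let $q:K'\to K$ be a non-injective surjection. Choose an item $\xi$ whose fibre has at least two elements. Identify nodes other than $\xi$ that have the same image. Then identify edges other than $\xi$ that have the same image, identified sources and identified targets.

Each fibre splits into at most four classes, and $\xi$ is alone in its class. So $q=p\circ s$ with $s$ surjective and $p$ as above, and therefore $q^\circ\not\models\mathcal I_K$. Every model of $\mathcal I_K$ is thus $q^\circ$ with $q$ bijective. ∎

## 4. Proof of Theorem A

Let $P$ be a set of triples $(a,b,d)$ whose third entry is a single context. Define $\Phi(P)$ to contain $(a,b,d)$ when the following holds: for every factorization $d=f;g$, each step $a;f\leadsto_g a'$ is matched by a step $b;f\leadsto_g b'$ with $(a',b',g)\in P$, and symmetrically.

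Let $P_0$ contain all triples, and put $P_{n+1}=\Phi(P_n)$ and $P_\omega=\bigcap_nP_n$. The sequence decreases. Since $\mathrm{Mt}(b;f)$ is finite, a step that has an answer for every $n$ has a single answer that works for all $n$. Hence $P_\omega$ is the largest $P$ with $P\subseteq\Phi(P)$. Directly from the definition,

$$(a,b,k;d)\in P_n\ \Longrightarrow\ (a;k,\ b;k,\ d)\in P_n.\tag{1}$$

Define $\mathcal W_0(a,b)=\mathrm{true}$. Let $\mathcal W_{n+1}(a,b)$ be the conjunction of

$$\bigwedge_{a\xrightarrow{f,\mathcal A}_R a'}\forall f.\Big(\mathcal A\to\bigvee_{(b',\mathcal B)\in\mathrm{Mt}(b;f)}\big(\mathcal B\wedge\mathcal W_n(a',b')\big)\Big)$$

and its symmetric counterpart.

**Lemma 3.** $d\models\mathcal W_n(a,b)$ if and only if $(a,b,d)\in P_n$.

*Proof.* We use induction on $n$. The condition $\mathcal W_{n+1}$ states the defining clause of $\Phi(P_n)$ for those steps that come from representative steps. It remains to show that this special case implies the general one.

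Let $d=f;g$ and $a;f\leadsto_g a'$. Take $\hat f,\hat a,k$ from Lemma 1(b). The special case gives $b;\hat f\leadsto_{k;g}\hat b$ with $(\hat a,\hat b,k;g)\in P_n$. By Lemma 1(a) and (1), we have $b;f\leadsto_g\hat b;k$ and $(a',\hat b;k,g)\in P_n$. ∎

Put $W'(a,b)=\bigcap_n\mathcal W_n(a,b)$. For a set $R$ of triples $(a,b,X)$, put

$$|R|=\{(a,b,d):d\in X\text{ for some }(a,b,X)\in R\}.$$

We use two observations.

**(i)** If $(a,b,X)$ transfers to $R$, then $(a,b,d)\in\Phi(|R|)$ for every $d\in X$.

Indeed, let $d=f;g$ and $a;f\leadsto_g a'$. This gives a context step $a\xrightarrow{f,\mathcal A}a'$ with $g\in\mathcal A\cap f^{-1}X$. Some answer then has $g\in\mathcal B_i\cap X_i$, so $b;f\leadsto_g b_i$ and $(a',b_i,g)\in|R|$.

**(ii)** Suppose that $R$ contains $(a',b',\{g:(a',b',g)\in P\})$ for all $a',b'$. If $(a,b,d)\in\Phi(P)$ for every $d\in X$, then $(a,b,X)$ transfers finitely to $R$.

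Indeed, answer a step with borrowed context $f$ by all members of $\mathrm{Mt}(b;f)$, using these triples.

By (i), the sets $|\mathrm{CB}|$ and $|\mathrm{CB}_{\mathcal L}|$ are contained in $P_\omega$. By (i) and induction, $|F^n_{\rm fin}(\top)|\subseteq P_n$. So each of statements 1, 3 and 4 implies statement 2.

By (ii) and induction, $\mathcal C\models\mathcal W_n(a,b)$ implies $(a,b,\mathcal C)\in F^n_{\rm fin}(\top)$. So 2 implies 3.

Suppose that $\mathcal L$ contains the nested conditions and all sets $W'(a,b)$. By (ii) with $P=P_\omega$, every member of

$$\{(a,b,X):X\in\mathcal L,\ X\subseteq W'(a,b)\}$$

transfers finitely to this set. So 2 implies 4. For graphs the sets $W'(a,b)$ are co-r.e., which gives the co-r.e. version.

To see that 2 implies 1, let $R=\{(a,b,\mathcal C):\mathcal C\subseteq W'(a,b)\}$. Take a member of $R$ and a step $a\xrightarrow{f,\mathcal A}a'$. For each $g\in\mathcal A\cap f^{-1}\mathcal C$, there is $(b_g,\mathcal B_g)\in\mathrm{Mt}(b;f)$ with $g\in\mathcal B_g\cap W'(a',b_g)$. By Lemma 1(c), $(a',b_g,\chi_g)\in R$. These answers cover all such $g$, so $R\subseteq\mathrm{CB}$.

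Finally, $W\subseteq W'$ because 1 implies 2. If $d\in W'(a,b)$, then $(a,b,\chi_d)\in R$, so $d\in W(a,b)$. ∎

## 5. Proof of Theorem B

To capture id-congruence, we let the answering state borrow further context that the environment is known to contain. For a set $R$ of triples with nested conditions, let

$$u(R)=\{(a;k,\ b;k,\ \mathcal C_{\downarrow k}):(a,b,\mathcal C)\in R\}\supseteq R.$$

**Definition.** $R$ is a *borrowing bisimulation* if the following holds for every $(a,b,\mathcal C)\in R$. For each step $a\xrightarrow{f,\mathcal A}_R a'$, there is a family of steps $b;f\xrightarrow{h_i,\mathcal B_i}_R b_i$ and triples $(a';h_i,\ b_i,\ \mathcal C_i)\in u(R)$ such that

$$\mathcal A\cap\mathcal C_{\downarrow f}\ \subseteq\ \bigcup_i\exists h_i.(\mathcal B_i\wedge\mathcal C_i).$$

The symmetric requirement holds for the steps of $b$.

Each side has only finitely many steps, and the use of $u$ builds in the up-to-context technique of [1]. As in CB, a step may occur in a family with infinitely many different conditions.

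Define $\mathcal V_0(a,b)=\mathrm{true}$. Let $\mathcal V_{n+1}(a,b)$ be the conjunction of

$$\bigwedge_{a\xrightarrow{f,\mathcal A}_R a'}\forall f.\Big(\mathcal A\to\bigvee_{b;f\xrightarrow{h,\mathcal B}_R b'}\exists h.\big(\mathcal B\wedge\mathcal V_n(a';h,\ b')\big)\Big)$$

and its symmetric counterpart.

By Lemma 1(b), the reducts of $a;d$ are exactly the states $a';g$ with $a\xrightarrow{f,\mathcal A}_R a'$, $d=f;g$ and $g\models\mathcal A$. Fix such a reduct and apply the same lemma to the state $b;f$. The reducts of $b;d=(b;f);g$ are exactly the states $b';k$ with $b;f\xrightarrow{h,\mathcal B}_R b'$, $g=h;k$ and $k\models\mathcal B$. The two reducts then form the pair

$$\big((a';h);k,\ \ b';k\big).\tag{2}$$

By induction, $d\models\mathcal V_n(a,b)$ if and only if $a;d$ and $b;d$ are $n$-step bisimilar. Reduction is finitely branching, so $\sim$ is the intersection of the $n$-step bisimilarities [8]. Hence $V(a,b)=\bigcap_n\mathcal V_n(a,b)$.

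*Soundness.* Let $R$ be a borrowing bisimulation, and put

$$S=\{(a;d,\ b;d):(a,b,\mathcal C)\in R,\ d\models\mathcal C\}.$$

Replacing $R$ by $u(R)$ does not change $S$. Consider a reduct $a';g$ of $a;d$ as above. Then $g\in\mathcal A\cap\mathcal C_{\downarrow f}$, so $g=h_i;k$ for some $i$ and some $k\models\mathcal B_i\wedge\mathcal C_i$. Thus $b;d\leadsto b_i;k$, and the pair (2) lies in $S$. So $S$ is a bisimulation.

*Completeness.* Let $R=\{(a,b,\mathcal C):\mathcal C\subseteq V(a,b)\}$. Take a member of $R$, a step $a\xrightarrow{f,\mathcal A}_R a'$, and $g\in\mathcal A\cap\mathcal C_{\downarrow f}$. The reduction $a;f;g\leadsto a';g$ has a bisimilar answer.

By (2), this answer gives a step $b;f\xrightarrow{h,\mathcal B}_R b'$ and a factorization $g=h;k$ with $k\in\mathcal B\cap V(a';h,b')$. Since $V(a';h,b')$ is an intersection of conditions, Lemma 1(c) gives $(a';h,b',\chi_k)\in R$. Also $g\models\exists h.(\mathcal B\wedge\chi_k)$. Taking one answer for each $g$ shows that $R$ is a borrowing bisimulation. ∎

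## 6. Tools for the lower bounds

From now on we work with graphs. Write $[G]$ for the closed context $\emptyset\to G\leftarrow\emptyset$, so that $[G];[H]=[G+H]$. A node label also denotes the one-node graph with that label.

The condition $\exists(\emptyset\to H\xleftarrow{\rm id}H)$ says that the centre contains a copy of $H$. Every statement below about a fixed number of nodes or loops is a Boolean combination of such conditions.

### Programs

Reserve finitely many node labels as *control labels*. Let $\mathcal Q$ be the condition over $0$ saying that there is no control node. An *action* is a rule $\alpha=(\ell,r,\mathcal R)$ without control labels. We write $t\Rightarrow_\alpha t'$ for reduction by $\alpha$ alone. An *instruction* $p\xrightarrow{\alpha}p'$ between control labels denotes the rule

$$\big([p];\ell,\ \ [p'];r,\ \ \mathcal R\wedge\mathcal Q_{\downarrow\ell}\big).$$

A *program* is a system consisting of instructions. We use these actions:

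- $\mathrm{test}(\mathcal D)=(\mathrm{id}_0,\mathrm{id}_0,\mathcal D)$ and $\mathrm{skip}=\mathrm{test}(\mathrm{true})$;
- $\mathrm{add}(G)=(\mathrm{id}_0,[G],\mathrm{true})$ and $\mathrm{del}(G)=([G],\mathrm{id}_0,\mathrm{true})$.

Suppose that $[p];w=[q];\ell;c$ is a match of an instruction and that its shifted condition is satisfiable. Then $\ell;c$ has no control node, so $q=p$ and $w=\ell;c$. Thus the steps of $[p];w$ come from instructions leaving $p$, applied to $w$.

### Proving bisimilarity

An *invariant* is a set of triples $(p,q,\mathcal D)$, with $\mathcal D$ a condition over $0$, that has the following property. For each member and each instruction $p\xrightarrow{\alpha}p'$, there is a family of instructions $q\xrightarrow{\alpha}q_i$ and members $(p',q_i,\mathcal D_i)$ such that

$$t\models\mathcal D\ \text{ and }\ t\Rightarrow_\alpha t'\quad\Longrightarrow\quad t'\models\mathcal D_i\text{ for some }i.$$

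The symmetric requirement holds for instructions leaving $q$. If $\alpha$ applies to no model of $\mathcal D$, the empty family will do.

**Lemma 4.** If $(p,q,\mathcal D)$ lies in an invariant, then $([p];w,\ [q];w,\ \mathcal D_{\downarrow w})\in\mathrm{CB}$ for every state $w$. If all the families are finite, this triple lies in $\mathrm{CB}_{\rm fin}$.

*Proof.* We show that each such triple transfers to the set of all of them. Consider a step $[p];w\xrightarrow{f,\mathcal A}a'$. If $\mathcal A$ is unsatisfiable, use the empty family.

Otherwise the step comes from an instruction $p\xrightarrow{\alpha}p'$, with $w;f=\ell;c$ and $a'=[p'];r;c$. Answer by the steps $[q];w\xrightarrow{f,\mathcal A}[q_i];r;c$, with conditions $(\mathcal D_i)_{\downarrow r;c}$.

If $d\models\mathcal A$ and $w;f;d\models\mathcal D$, then $w;f;d\Rightarrow_\alpha r;c;d$. Hence $d\models(\mathcal D_i)_{\downarrow r;c}$ for some $i$. ∎

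### Refuting finite-answer bisimilarity

Let $\mathcal L$ be either the nested conditions or the r.e. sets. Both classes contain $\emptyset$ and are closed under finite unions and under $X\mapsto f^{-1}X$. Write $a\approx_Yb$ if $(a,b,X)\in\mathrm{CB}_{\mathcal L}$ for some $X\supseteq Y$.

**Lemma 5.** Suppose that $a\approx_Yb$.

(a) *Borrowing.* If $Y'\subseteq f^{-1}Y$, then $a;f\approx_{Y'}b;f$.

(b) *Splitting.* Let $(a',\mathcal A)\in\mathrm{Mt}(a)$ with $Y\subseteq\mathcal A$. Let $b_1,\dots,b_k$ be the states $b'$ with $b\leadsto_db'$ for some $d\in Y$. Then $Y$ is covered by sets $X_1,\dots,X_k\in\mathcal L$ with $a'\approx_{X_j}b_j$.

In particular, $k=0$ forces $Y=\emptyset$. If $k=1$, then $a'\approx_Yb_1$, and we call the step *forced*.

*Proof.* By maximality, a triple with $X\in\mathcal L$ that transfers finitely to $\mathrm{CB}_{\mathcal L}$ belongs to $\mathrm{CB}_{\mathcal L}$.

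A context step of $a;f$ that borrows $g$ is the same as a context step of $a$ that borrows $f;g$. So $(a,b,X)\in\mathrm{CB}_{\mathcal L}$ implies $(a;f,\ b;f,\ f^{-1}X)\in\mathrm{CB}_{\mathcal L}$. This proves (a).

Concatenating families of answers shows that, for fixed states, $\mathrm{CB}_{\mathcal L}$ is closed under finite unions in the third entry. For (b), take the finitely many answers to $a\xrightarrow{\mathrm{id},\mathcal A}a'$. Discard those with $\mathcal B_i\cap Y=\emptyset$. Let $X_j$ be the union of the sets attached to the remaining answers with target $b_j$. ∎

## 7. Proof of Theorem C

Fix a node label $z$. Let $d\oplus n$ be the arrow $d$ with $n$ isolated $z$-nodes added to its centre, outside both interfaces.

**Lemma 6.** For every condition $\mathcal A$ there is $N$ such that, for all $d$ and all $n,n'\ge N$, we have $d\oplus n\models\mathcal A$ if and only if $d\oplus n'\models\mathcal A$.

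*Proof.* We use induction on $\mathcal A$. The Boolean cases are immediate. For $\exists h.\mathcal A'$, let $s$ be the size of the centre of $h$, let $N'$ work for $\mathcal A'$, and put $N=s+N'$.

Suppose that $d\oplus n=h;g$ with $g\models\mathcal A'$. At least $n-s$ of the added nodes lie outside the image of the centre of $h$. They come from isolated nodes of $g$ outside both its interfaces. Hence $g=g_0\oplus(n-s)$ with $h;g_0=d\oplus s$. Then $d\oplus n'=h;(g_0\oplus(n'-s))$, and the second factor satisfies $\mathcal A'$ by induction. ∎

Let $\#z$ denote the number of $z$-nodes. Consider these twelve instructions:

$$\begin{aligned}
&p\xrightarrow{\rm skip}r_\mu &&(\mu\in\{*,0,1\}),\\
&q\xrightarrow{\rm skip}r_\mu &&(\mu\in\{0,1\}),\\
&r_\mu\xrightarrow{\mathrm{del}(z+z)}r_\mu &&(\mu\in\{*,0,1\}),\\
&r_\mu\xrightarrow{\mathrm{test}(\#z=j)}\mathrm{end} &&(\mu\in\{*,0,1\},\ j\in\{0,1\},\ j\ne\mu).
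\end{aligned}$$

Every step advances the control label or deletes two nodes, so the system terminates.

The following triples form an invariant:

- $(s,s,\mathrm{true})$, for every control label $s$;
- $(r_*,r_i,\#z=n)$, for $i\in\{0,1\}$ and $n\not\equiv i\pmod2$;
- $(p,q,\mathrm{true})$.

Indeed, $p\to r_*$ is answered, for each $n$, by $q\to r_i$ with $i\not\equiv n$ and condition $\#z=n$. Every other applicable instruction is copied. By Lemma 4, $([p],[q],\mathrm{true})\in\mathrm{CB}$.

Let $d_n=\mathrm{id}_0\oplus n$. If $n\not\equiv i$, the invariant gives $d_n\in W([r_*],[r_i])$. If $n\equiv i$, then $[r_*];d_n$ and $[r_i];d_n$ reduce deterministically for $\lfloor n/2\rfloor+1$ and $\lfloor n/2\rfloor$ steps respectively, so they are not bisimilar. Since $W\subseteq V$,

$$d_n\in W([r_*],[r_i])\iff d_n\in V([r_*],[r_i])\iff n\not\equiv i\pmod 2.$$

By Lemma 6, these sets are not definable by nested conditions.

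Suppose that $([p],[q],\mathrm{true})\in\mathrm{CB}_{\rm fin}$. Apply Lemma 5(b) to the step $p\to r_*$ with $Y=\{d_n:n\ge0\}$. We obtain nested conditions $X_i\subseteq W([r_*],[r_i])$, for $i=0,1$, that cover $Y$. Then $d_n\in X_1$ exactly when $n$ is even, contradicting Lemma 6. ∎

## 8. Proof of Theorem D

The environment will supply numbers one at a time. For each number, the answering side has two ways to leave the game, at least one of which is safe, but no computable rule always selects a safe one. With finitely many cases it must therefore sometimes stay in the game. It can stay forever exactly when a given tree has an infinite branch.

### 8.1 The system

We use two standard facts [12].

- The sets $U_i=\{n:\varphi_n(n)=i\}$, for $i=0,1$, are disjoint, Σ⁰₁-complete and recursively inseparable. Here $\varphi_n$ is the $n$-th partial computable function.
- There is a decidable tree $T\subseteq\mathbb N^*$, containing all sequences of length at most one, such that $E=\{e: T\text{ has an infinite branch starting with }e\}$ is Σ¹₁-complete.

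Call $(e,n_1,\dots,n_k)$ *good* if $T$ contains some $(e,m_1,\dots,m_k)$ with $m_j\le n_j$ for all $j$. Goodness is decidable. By König's lemma, if every nonempty prefix of an infinite sequence $(e,n_1,n_2,\dots)$ is good, then $e\in E$.

Define three r.e. sets of nonempty sequences. For $i=0,1$, let $H_i$ consist of the sequences whose last entry is in $U_i$. Let $H_2$ consist of the sequences that are not good.

Fix a computable bijective coding $\sigma\mapsto\langle\sigma\rangle$ of finite sequences, in which the empty sequence $\varepsilon$ has code $0$. Since counter machines are universal [13], there are deterministic counter machines with disjoint locations that behave as follows.

- *Update* starts at location $\mathrm{update}$ with counters $(\langle\sigma\rangle,n,0,\dots)$. It halts at location $\mathrm{hub}$ with counters $(\langle\sigma n\rangle,0,\dots)$.
- *Audit* starts at location $\mathrm{audit}$ with counters $(\langle\sigma\rangle,0,\dots)$. It runs forever, and it visits location $h^i$ if and only if $\sigma\in H_i$, for $i=0,1,2$.

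Represent counter $j$ by the number of $z_j$-nodes. Increment, decrement and zero test become the actions $\mathrm{add}(z_j)$, $\mathrm{del}(z_j)$ and $\mathrm{test}(\#z_j=0)$.

Take further node labels $v,y$ and edge labels $x,m$. Let $B_n$ be a $v$-node with $n$ loops labelled $x$. Let $B_n^*$ be $B_n$ with an additional marker loop labelled $m$. With all legs inclusions, put

$$o=(\emptyset\to B_0\leftarrow B_0),\qquad o^*=(\emptyset\to B_0^*\leftarrow B_0),\qquad \beta_n=(B_0\to B_n\leftarrow\emptyset).$$

Then $o;\beta_n=[B_n]$ and $o^*;\beta_n=[B_n^*]$. Define three more actions:

- $\mathrm{open}=(o,o^*,\mathrm{true})$ marks a $v$-node.
- $\mathrm{take}=(\emptyset\to B_1^*\leftarrow B_0^*,\ \ \emptyset\to B_0^*+z_2\leftarrow B_0^*,\ \ \mathrm{true})$ removes an $x$-loop from a marked node and increments counter 2.
- $\mathrm{close}=\mathrm{del}(B_0^*)$ removes a marked node that has no other edges.

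The control labels are $s_\mu$, where $s$ is a machine location or one of the new locations start, read, choose, and $\mu\in\{*,0,1,2\}$ is a *mode*. For each mode $\mu$, the instructions are:

1. $\mathrm{start}_\mu\to\mathrm{read}_\mu$, testing that there is no counter node and at most one $m$-edge.
2. $\mathrm{read}_\mu\xrightarrow{\rm take}\mathrm{read}_\mu$ and $\mathrm{read}_\mu\xrightarrow{\rm close}\mathrm{update}_\mu$.
3. The instructions of Update, in mode $\mu$.
4. $\mathrm{hub}_\mu\xrightarrow{\mathrm{del}(y)}\mathrm{audit}_\mu$ and $\mathrm{hub}_\mu\xrightarrow{\rm open}\mathrm{choose}_\mu$.
5. The instructions of Audit, in mode $\mu$. If $\mu\ne *$, those leaving $h^\mu$ are omitted.
6. $\mathrm{choose}_\mu\xrightarrow{\rm skip}\mathrm{read}_\nu$ for every mode $\nu$, except when $(\mu,\nu)=(2,*)$.

Put

$$a_e=[\mathrm{start}_*+B_e^*],\qquad b_e=[\mathrm{start}_2+B_e^*].$$

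### 8.2 Constructing bisimulations

Let $\mathcal N(\vec c)$ say that the counters have values $\vec c$ and that there is no $m$-edge. For finite or cofinite $S\subseteq\mathbb N$, let $\mathcal M(\sigma,j,S)$ say the following:

- the counters are $(\langle\sigma\rangle,j,0,\dots)$;
- there is exactly one $m$-edge, and it is a loop at a $v$-node;
- the number $k$ of $x$-loops at that node satisfies $j+k\in S$.

These are nested conditions over $0$.

Let $\Gamma_0$ consist of the pairs $(\sigma,i)$ with $i\in\{0,1\}$, $\sigma$ nonempty and $\sigma\notin H_i$. We use one of two extensions $\Gamma$ of $\Gamma_0$.

- *Case I:* $e$ is arbitrary. Add the pair $((e),2)$.
- *Case II:* $T$ has an infinite branch $(e,\pi_1,\pi_2,\dots)$. Add all pairs $((e,n_1,\dots,n_k),2)$ with $k\ge0$ and $n_j\ge\pi_j$ for all $j$.

In both cases, $(\sigma,i)\in\Gamma$ implies $\sigma\notin H_i$. We claim that the following triples form an invariant.

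- **(J1)** $(p,p,\mathrm{true})$ for all control labels $p$, and $(\mathrm{choose}_*,\mathrm{choose}_i,\mathrm{true})$ for $i=0,1$.
- **(J2)** $(\mathrm{start}_*,\mathrm{start}_i,\exists[B_n^*])$, whenever $((n),i)\in\Gamma$.
- **(J3)** $(\mathrm{read}_*,\mathrm{read}_i,\mathcal M(\sigma,j,S))$, whenever $(\sigma n,i)\in\Gamma$ for all $n\in S$.
- **(J4)** $(s_*,s_i,\mathcal N(\vec c))$, whenever there is $(\sigma n,i)\in\Gamma$ such that the configuration $(s,\vec c)$ occurs in the run of Update on $(\sigma,n)$ or in the run of Audit on $\sigma n$.
- **(J5)** $(\mathrm{choose}_*,\mathrm{choose}_2,\mathcal M(\sigma,0,\mathbb N))$, whenever $(\sigma,2)\in\Gamma$.

In (J1), both sides have the same actions with the same targets.

In (J2), a successful test establishes $\mathcal M(\varepsilon,0,\{n\})$, which leads to (J3).

In (J3), take leads to $\mathcal M(\sigma,j+1,S)$. The action close applies only if no $x$-loop remains at the marked node. Then $j\in S$, and we reach the initial configuration of Update on $(\sigma,j)$, which is covered by (J4).

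In (J4), we have $s\ne h^i$ because $\sigma n\notin H_i$. Both modes therefore have the same instructions at $s$. An applicable machine instruction leads to the next configuration of the run. At hub, $\mathrm{del}(y)$ starts the run of Audit, and open leads to (J1) if $i<2$ and to (J5) if $i=2$.

In (J5), every instruction can be copied into (J1), except $\mathrm{choose}_*\to\mathrm{read}_*$. For each $n$, choose $i(n)\in\{0,1\}$ with $n\notin U_{i(n)}$. Then $(\sigma n,i(n))\in\Gamma_0$.

- In Case I, answer for every $n$ by moving to $\mathrm{read}_{i(n)}$, with condition $\mathcal M(\sigma,0,\{n\})$.
- In Case II, write $\sigma=(e,n_1,\dots,n_k)$. Use those answers only for $n<\pi_{k+1}$. Add one answer that moves to $\mathrm{read}_2$, with condition $\mathcal M(\sigma,0,\{n:n\ge\pi_{k+1}\})$.

The resulting triples belong to (J3), and their conditions cover $\mathcal M(\sigma,0,\mathbb N)$. This proves the claim. In Case II all families are finite.

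Apply Lemma 4 to (J2) with $w=[B_n^*]$. The shifted condition is equivalent to true, so

$$(a_e,b_e,\mathrm{true})\in\mathrm{CB}\ \text{ for all }e,\qquad (a_e,b_e,\mathrm{true})\in\mathrm{CB}_{\rm fin}\ \text{ for }e\in E,\tag{3}$$

$$(a_n,\ [\mathrm{start}_0+B_n^*],\ \mathrm{true})\in\mathrm{CB}\ \text{ for }n\notin U_0.\tag{4}$$

### 8.3 Extracting a branch

In this subsection $\approx$ refers to the class of all r.e. sets. Put

$$\mathrm{Env}=\{[y+B_{n_1}+\dots+B_{n_k}]:k\ge0,\ n_1,\dots,n_k\in\mathbb N\}.$$

Let $Z_\sigma$ consist of $\langle\sigma\rangle$ isolated $z_1$-nodes, and put $\mathrm{Hub}(\sigma,\mu)=[\mathrm{hub}_\mu+Z_\sigma]$. Members of Env have no control nodes, counter nodes or markers. Under these environments, the machine steps and reading steps below are therefore forced in the sense of Lemma 5.

**Claim 1.** If $\mathrm{Hub}(\sigma,*)\approx_{\{t\}}\mathrm{Hub}(\sigma,i)$ for some $t\in\mathrm{Env}$, then $\sigma\notin H_i$.

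*Proof.* Write $t=[y];t'$ and borrow $[y]$ by Lemma 5(a). The resulting states contain no $v$-node, so $\mathrm{del}(y)$ is forced. Both sides then run Audit by forced steps. If $\sigma\in H_i$, they reach $h^i$, where only the left side can move. This contradicts Lemma 5(b) with $Y=\{t'\}$. ∎

Say that $\sigma$ *survives* if $\mathrm{Hub}(\sigma,*)\approx_{\rm Env}\mathrm{Hub}(\sigma,2)$. By Claim 1, every surviving sequence is good.

**Claim 2.** If $\sigma$ survives, then $\sigma n$ survives for some $n$.

*Proof.* Let $Y=\{\beta_n;t:n\in\mathbb N,\ t\in\mathrm{Env}\}$. Since $Y\subseteq o^{-1}\mathrm{Env}$, we may borrow $o$. The resulting states have one $v$-node and no $y$-node, so open is forced. Thus

$$[\mathrm{choose}_*+Z_\sigma];o^*\ \approx_Y\ [\mathrm{choose}_2+Z_\sigma];o^*.$$

Apply Lemma 5(b) to $\mathrm{choose}_*\to\mathrm{read}_*$. We obtain r.e. sets $X_0,X_1,X_2$ that cover $Y$ and satisfy

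$$[\mathrm{read}_*+Z_\sigma];o^*\ \approx_{X_i}\ [\mathrm{read}_i+Z_\sigma];o^*.$$

Put $X_{i,n}=\{t\in\mathrm{Env}:\beta_n;t\in X_i\}$. For each $n$ these three sets cover Env, and they are r.e. uniformly in $n$. Borrow $\beta_n$ and follow the forced steps through read and Update. This gives

$$\mathrm{Hub}(\sigma n,*)\ \approx_{X_{i,n}}\ \mathrm{Hub}(\sigma n,i).$$

By Claim 1, if $i\in\{0,1\}$ and $X_{i,n}\ne\emptyset$, then $n\notin U_i$.

Suppose that $X_{0,n}\cup X_{1,n}$ is nonempty for every $n$. Enumerating both sets until an element appears computes a total function $j:\mathbb N\to\{0,1\}$ with $n\notin U_{j(n)}$. The decidable set $j^{-1}(1)$ then contains $U_0$ and avoids $U_1$, contradicting inseparability.

So for some $n$ both sets are empty. Then $X_{2,n}=\mathrm{Env}$, and $\sigma n$ survives. ∎

Now let $(a_e,b_e,\mathrm{true})\in\mathrm{CB}_{\mathcal L}$ for some class $\mathcal L$ of r.e. sets. Enlarging the class enlarges the relation, so $a_e\approx_{\rm Env}b_e$. The forced steps through start, read and Update show that $(e)$ survives. Claim 2 gives an infinite sequence starting with $e$ all of whose nonempty prefixes survive. These prefixes are good, so $e\in E$.

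Together with (3), this proves statements 1 and 2 of Theorem D.

### 8.4 Complexity and closure ordinal

For any system, Theorem A expresses $(a,b,\mathcal C)\in\mathrm{CB}$ as

$$\forall n\,\forall d\ \big(d\models\mathcal C\Rightarrow d\models\mathcal W_n(a,b)\big).$$

This is Π⁰₁. By Theorem B, id-congruence is also Π⁰₁.

For hardness, use the pair in (4). If $n\notin U_0$, it is conditionally bisimilar under true, and hence id-congruent. If $n\in U_0$, place both states in the context $[y]$. Both then reduce deterministically. The left runs forever and the right stops at $h^0$, so the pair has neither property. Both problems are therefore Π⁰₁-complete.

Finite families can be coded by numbers, and entailment of conditions is Π⁰₁. So $F_{\rm fin}$ is a monotone arithmetical operator. A triple is in $\mathrm{CB}_{\rm fin}$ exactly when it lies in some $R\subseteq F_{\rm fin}(R)$, which is a Σ¹₁ statement. Hardness follows from statement 2.

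Finally, the iteration of a monotone arithmetical operator closes by stage $\omega_1^{CK}$, and its stages at recursive ordinals are hyperarithmetical [14, 15]. Apply this to the dual of $F_{\rm fin}$. For our system the fixed point is Σ¹₁-complete and hence not hyperarithmetical. The closure ordinal is therefore exactly $\omega_1^{CK}$. ∎

In particular, neither CB nor id-congruence has a sound and complete recursively enumerable proof system.

## 9. Proof of Theorem E

The sets $W(a,b)$ and $V(a,b)$ are co-r.e. by Theorems A and B. Conversely, let $\mathcal K$ be co-r.e. We first build a program in which, for every $\Lambda$-graph $G$, the state $[\mathrm{start}+G]$ can reach control label $h$ exactly when $G\notin\mathcal K$.

Use fresh counter labels and fresh edge labels $x,m,m'$. There are actions that place or remove a marker loop $m$ or $m'$, add or delete an $x$-loop at a marked node, and test that a marked node has no $x$-loop. We take one version for each node label. The $x$-loops at a marked node can thus be used as an additional counter. The program keeps a list, coded in a counter, and has three phases.

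1. While some $\Lambda$-node has no $x$-loop, mark such a node. In the $k$-th iteration, for $k=1,2,\dots$, give it $k$ loops labelled $x$, append its label to the list, and unmark it.
2. While some $\Lambda$-edge remains, delete one and mark its source with $m$ and its target with $m'$. Separate actions handle loops and non-loops. Read and restore the numbers of $x$-loops at the marked nodes, append them and the edge label to the list, and remove the markers.
3. Run a counter machine that halts exactly when the list describes a graph outside $\mathcal K$. On halting, go to $h$, which has no outgoing instruction.

Every run completes the first two phases with a description of a graph isomorphic to $G$. So the program has the required property.

Take two copies of this program, with modes $*$ and $0$. Add a skip loop at every control label except $h_0$. Put $a=[\mathrm{start}_*]$ and $b=[\mathrm{start}_0]$.

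If $G\notin\mathcal K$, then $b;[G]$ can reach a state with no reductions, while $a;[G]$ cannot. Hence $[G]\notin V(a,b)$.

If $G\in\mathcal K$, consider the triples $(s_*,s_0,\chi_{[G']})$ for which $[s+G']$ is reachable from $[\mathrm{start}+G]$. The only model of $\chi_{[G']}$ is $[G']$, and $s$ is never $h$. Every applicable instruction can therefore be copied, so these triples form an invariant. Lemma 4 gives $[G]\in W(a,b)$.

Since $W(a,b)\subseteq V(a,b)$, the $\Lambda$-graphs in each of these two sets are exactly the members of $\mathcal K$. ∎
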